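# Guaranteed regions for strange resonance poles from $K\pi$ scattering

Claude

*Autonomous unpublished manuscript*

## Abstract

The Padé determination of the strange resonance poles assumes that a pole is present and estimates its error by comparing approximants and parameterizations. We replace these steps by proofs that use unitarity and an upper bound on the first Riemann sheet. For second-sheet poles we find the exact region allowed by finitely many phase shifts, count the poles inside it, and show that it shrinks geometrically, also for the $\kappa$. Three derivatives of the phase force a pole if and only if a certain Schwarzian derivative is negative, and a second sharp inequality places exactly one pole in an explicit disc. For inelastic resonances we turn any rational fit into an enclosure on the contiguous sheet, given a bound on the increase of the sum of eigenphases. Explicit unitary amplitudes show that this bound cannot be dropped and that the radius is optimal for long data intervals. The $K^*(892)$ is worked out as an example.

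## 1 Introduction

Strange resonances matter both for spectroscopy and for the description of any final state containing a $K\pi$ pair. Their process-independent parameters are the position $\sqrt{s_p}=M-i\Gamma/2$ and the residue of a pole. Reaching that pole requires an analytic continuation, whose error is hard to assess.

Peláez, Rodas and Ruiz de Elvira [1] obtained six poles below 1.8 GeV by applying Padé sequences [2] to a dispersively constrained fit [3]. Their truncation error is the distance between two consecutive approximants, and their systematic error is the spread over a few parameterizations. Neither is a bound, and the second is known to be sizable [4].

Roy–Steiner equations give the best values for the $\kappa/K_0^*(700)$ and also reach the $K^*(892)$ [5,6]. They need crossed-channel input and do not reach the heavier states. Recent alternatives include continued fractions applied to forward dispersion relations [7], two-point Padé approximants [8], and neural networks used as input to Roy equations [9]. Their dependence on the representation is assessed by stability tests.

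Bounded analytic functions offer a way to obtain actual bounds, an idea that goes back to the work reviewed in [10]. Two later papers are closest to this one. Salg, Romero-López and Jay [11] use Nevanlinna–Pick interpolation to bound the inverse $K$ matrix, once its range in a complex domain has been estimated from a fit. Gabai and Yin [12] bound the error of an approximation to the two-dimensional Ising $S$-matrix, and thereby establish a resonance zero and exclude others. Their regions follow from an error estimate and concern zeros of the elastic $S$-matrix.

In this work we obtain three results which, to our knowledge, are new:

1. The exact region allowed for second-sheet poles, with a pole count and a convergence rate. No method using the same information can give a smaller region.
2. Sharp closed-form criteria for the existence and isolation of a pole.
3. An enclosure for inelastic poles on the contiguous sheet, with amplitudes that saturate it asymptotically.

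We do not refit the data or propose new central values. The improvement concerns the continuation step and its error.

Section 2 states the hypotheses, and Sec. 3 contains the theorems and their proofs. Section 4 applies them to scalar, vector and tensor resonances. Section 5 is a summary.

## 2 $K\pi$ scattering

We work in the isospin limit, with $m_\pi=139.57$ MeV, $m_K=496$ MeV and $\Delta=m_K^2-m_\pi^2$. For angular momentum $l$,

$$S=1+2i\sigma t=\eta e^{2i\delta},\qquad \sigma=\frac{2q}{\sqrt s},\qquad 4q^2=s-2(m_K^2+m_\pi^2)+\frac{\Delta^2}{s}.$$

On the second sheet $t^{II}=t/S$, so its poles are the first-sheet zeros of $S$. They come in conjugate pairs. The residue $Z$ and the coupling satisfy

$$|Z|=\frac1{|2\sigma\, dS/ds|},\qquad |g|^2=\frac{16\pi(2l+1)|Z|}{|2q|^{2l}}. \tag{1}$$

Write $q=m_\pi\sinh\theta$. The part of the first sheet outside the circular cut $|s|=\Delta$ becomes the strip $0<\operatorname{Im}\theta<\pi/2$. Its lower edge is the physical cut, where $|S|\le1$. Its upper edge consists of the circular and left cuts.

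**We assume that $S$ is holomorphic in this strip, with $|S|\le K$ for some $K\ge1$.** The three-lines theorem then gives

$$|F|\le1,\qquad F=e^{2i\lambda\theta}S,\qquad \lambda=\frac{\ln K}{\pi}. \tag{2}$$

The function $F$ has the same zeros as $S$. At elastic energies $F=e^{2i\phi}$ with $\phi=\delta+\lambda\theta$, so the crossed channels enter only through $\ln K$. For real $\theta_0$, the variable $x=\tanh(\theta-\theta_0)$ maps the strip onto the upper half plane $\mathbb H$.

We call $F$ *admissible* on a real interval $J$ if it is holomorphic with $|F|\le1$ in $\mathbb H$, and extends continuously to $J$ as $e^{2i\phi}$ with $\phi$ real and continuous. By reflection, it is then analytic across $J$.

Only admissibility is used in the single-channel theorems. One may therefore replace the strip by a smaller simply connected first-sheet domain, and $K$ by any majorant with Poisson-integrable logarithm. In that case $F$ is $S$ divided by the outer function with that modulus [13]. If $\eta$ is smooth and positive on $J$, taking the majorant equal to $\eta$ there gives Froissart's factorization [14]. Second-sheet poles at inelastic energies are thus covered too.

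The canonical factorization [13] of an admissible $F$ with zeros $z_j$ gives

$$-\ln|F(z)|=\sum_j\ln\left|\frac{z_j-\bar z}{z_j-z}\right|+\operatorname{Im}z\left[\mu_\infty+\int\frac{d\mu(t)}{|t-z|^2}\right], \tag{3}$$

$$2\phi'(x)=\sum_j\frac{2\operatorname{Im}z_j}{|x-z_j|^2}+\mu_\infty+\int\frac{d\mu(t)}{(t-x)^2},\qquad x\in J. \tag{4}$$

Here $\mu_\infty\ge0$, and $\mu$ is a positive measure without mass in $J$. In particular, $\phi$ is nondecreasing. A related product representation was applied to $K\pi$ scattering in [15].

## 3 Pole determination using unitarity

### 3.1 The exact region

Let $J=(x_-,x_+)$, and suppose that $\phi_-<\phi<\phi_+$ on $J$, with $\phi_+-\phi_-<\pi$. By monotonicity, such bounds follow from the phase at the two ends. Let $\mathcal F_n$ be the set of admissible functions that obey these bounds and have prescribed phases at $x_1,\dots,x_n\in J$. A repeated point stands for a derivative, so the input of [1] is included.

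Define

$$X=\frac{x-x_-}{x_+-x},\qquad G=\frac{Fe^{-i\phi_-}-e^{i\phi_-}}{e^{i\phi_+}-Fe^{-i\phi_+}}=\frac{\sin(\phi-\phi_-)}{\sin(\phi_+-\phi)}. \tag{5}$$

The first map preserves $\mathbb H$ and sends $J$ to $(0,\infty)$. The second sends the unit disc to $\mathbb H$, and

$$F=0\iff G=e^{i\alpha},\qquad \alpha=\pi-\phi_++\phi_-. \tag{6}$$

Admissibility and the bounds on $\phi$ are therefore equivalent to $G$ being a nonzero member of the following class $\mathcal B$. Its members are holomorphic off $(-\infty,0]$, nonnegative on $(0,\infty)$, and have $\operatorname{Im}G\ge0$ in $\mathbb H$. By [16, Theorem 6.2], these are exactly the functions

$$G(X)=a_0+a_1X+\int_{(0,\infty)}\frac{X\,d\nu(t)}{X+t}, \tag{7}$$

with $a_0,a_1,\nu\ge0$ and $\int d\nu/(1+t)<\infty$. Since $X/(X+t)=(|X|^2+tX)/|X+t|^2$, their values at $X\in\mathbb H$ fill the cone

$$C_X=\{a_0+a_1X:\ a_0,a_1\ge0\}.$$

Starting from $G_0=G$, set $c_j=G_{j-1}(X_j)$ and

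$$G_j=\frac{c_jX/X_j-G_{j-1}}{G_{j-1}-c_j},\qquad\text{that is,}\qquad G_{j-1}=c_j\left[1+\frac{X/X_j-1}{1+G_j}\right]. \tag{8}$$

This is a continued fraction of Schlessinger's type [17], in a form like the one used to bound the values of Stieltjes functions [18]. Because $1/(1+G_j)$ is proportional to a divided difference of $G_{j-1}$, the data determine $c_1,\dots,c_n$ and conversely.

**Lemma.** *For $0<c_j<\infty$, Eq. (8) is a bijection between the functions $G_{j-1}\in\mathcal B$ with $G_{j-1}(X_j)=c_j$ and the functions $G_j\in\mathcal B\cup\{\infty\}$.*

*Proof.* A constant $G_{j-1}$ corresponds to $G_j=\infty$. Otherwise (7) gives $G_{j-1}-c_j=(X-X_j)H(X)$, where

$$H(X)=a_1+\int\frac{t\,d\nu(t)}{(X+t)(X_j+t)}.$$

This function does not vanish off the cut, and $\operatorname{Im}H\le0$ in $\mathbb H$. For $X>0$ it satisfies $0<X_jH\le c_j$. Hence $G_j=c_j/(X_jH)-1$ belongs to $\mathcal B$.

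Conversely, let $G_j\in\mathcal B$. For $X\in\mathbb H$ we have

$$0\le\arg(1+G_j)\le\arg X<\arg(X/X_j-1)<\pi,$$

so $\operatorname{Im}G_{j-1}>0$. For $X>0$, the function $G_{j-1}=c_j(X/X_j+G_j)/(1+G_j)$ is positive, and it equals $c_j$ at $X_j$. ∎

If some $c_j$ is not in $(0,\infty)$, then at the first such step $G_{j-1}$ is identically $0$, identically $\infty$, or does not exist. In that case $\mathcal F_n$ has at most one member. We therefore assume that all $c_j$ are positive and finite.

Let $R_n(X)$ be the rational function obtained by applying the first formula in (8), with the same $c_j$, to the constant $R_0=e^{i\alpha}$. Define

$$\mathcal A_n=\{X\in\mathbb H:\ R_n(X)\in C_X\cup\{\infty\}\},\qquad B_n(X)=\prod_{j=1}^n\left|\frac{\sqrt X-\sqrt{X_j}}{\sqrt X+\sqrt{X_j}}\right|. \tag{9}$$

**Theorem 1.**

*(i) A point of $\mathbb H$ is a zero of some $F\in\mathcal F_n$ if and only if it lies in $\mathcal A_n$.*

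*(ii) Inside any Jordan curve in $\mathbb H$ that avoids $\mathcal A_n$, all members of $\mathcal F_n$ have the same number of zeros. This number can be read from the continued fraction terminated by $G_n=\infty$.*

*(iii) Let the data come from a fixed $F$ with a simple zero $X_p\in\mathbb H$, at points in a compact part of $J$. There is a disc around $X_p$ in which, for large $n$, every member of $\mathcal F_n$ has exactly one zero. Uniformly over $\mathcal F_n$, the error of its position is $O(B_n(X_p))$ and that of the residue is $O(nB_n(X_p))$. Both decrease geometrically.*

*Proof.* (i) By the lemma, $\mathcal F_n$ is parameterized by an arbitrary $G_n\in\mathcal B\cup\{\infty\}$. For $X\in\mathbb H$ each step of (8) is an invertible Möbius map. Thus $G(X)=e^{i\alpha}$ is equivalent to $G_n(X)=R_n(X)$. The possible values of $G_n(X)$ are exactly $C_X\cup\{\infty\}$.

(ii) The allowed functions $G$ form a convex set. By (i), none of them takes the value $e^{i\alpha}$ on the curve. The winding number of $G-e^{i\alpha}$ is therefore constant along the segment joining any two of them.

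(iii) Put $V=(G-\sqrt X)/(G+\sqrt X)$. Since $|\arg(G/\sqrt X)|\le|\arg X|/2$, we have $|V|<1$ in the cut plane. If $\tilde V$ comes from another member of $\mathcal F_n$, then $V-\tilde V$ vanishes at the $X_j$. The Schwarz lemma in the variable $\sqrt X$ gives

$$|V-\tilde V|\le2B_n. \tag{10}$$

Condition (6) reads $V=V_*$, with $V_*=(e^{i\alpha}-\sqrt X)/(e^{i\alpha}+\sqrt X)$. On a small closed disc around $X_p$ there are constants $c>0$ and $k<1$ such that

$$|V-V_*|\ge c|X-X_p|,\qquad B_n\le k^n,\qquad |\nabla\ln B_n|=O(n).$$

For large $n$, Rouché's theorem gives exactly one zero $\tilde X$ of $\tilde V-V_*$ in the disc. It satisfies $c|\tilde X-X_p|\le2B_n(\tilde X)\le2k^n$.

The gradient bound gives $B_n(X)=O(B_n(X_p))$ for $|X-X_p|\le2/n$, which proves the position estimate. Cauchy's inequality, applied to (10) on a circle of radius $1/n$, gives $(\tilde V'-V')(\tilde X)=O(nB_n(X_p))$. At a zero, $dF/dX$ equals $(V-V_*)'$ times a fixed nonvanishing holomorphic function of $X$. The residue estimate now follows from (1). ∎

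Thus, once a curve avoiding $\mathcal A_n$ encloses one zero of the continued fraction, a unique pole inside it is proved to exist.

Part (ii) also holds for data with error bars. One takes $\phi_\pm$ at the outer ends of their error bars and replaces $\mathcal A_n$ by the union of the allowed zeros over all compatible interior phases. Intervals for $\phi(x_j)$ are intervals for $G(X_j)$, so the convexity used in the proof is preserved. No parameterization of the data is needed.

### 3.2 A criterion with three derivatives

Let $F$ be admissible on some interval around $x=0$, however short, with $\phi'(0)>0$. From the derivatives at $x=0$, form

$$\Sigma=\frac{\phi'''}{\phi'}-\frac32\left(\frac{\phi''}{\phi'}\right)^2,\qquad \epsilon=\frac13+\frac{\Sigma}{6\phi'^2},\qquad y(x)=\frac{\phi''}{2\phi'^2}-\frac1{\phi'x}. \tag{11}$$

Here $\Sigma$ is the Schwarzian derivative, and $y$ maps $\mathbb H$ onto itself. By (4), the value of $\operatorname{Im}y$ at a zero is the fraction of the slope $\phi'(0)$ that this zero produces.

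**Theorem 2.**

*(i) Every admissible function with these three derivatives has a zero in $\mathbb H$ if and only if $\Sigma<0$.*

*(ii) Suppose $\Sigma<-\phi'^2/2$, that is, $\epsilon<1/4$, and put $v_\pm=(1\pm\sqrt{1-4\epsilon})/2$. Then $F$ has exactly one zero with $\operatorname{Im}y>v_-$. At this zero*

$$\left|y-i\,\frac{1+v_+}{2}\right|\le\frac{v_-}{2},\qquad \left|\,2\left|\frac{dF}{dy}\right|-1\right|\le\frac{v_-}{v_+}. \tag{12}$$

*Neither the disc nor the constant $1/4$ can be improved.*

*Proof.* Let $\psi=\phi-\phi(0)$. Taylor expansion gives

$$-\frac1\psi=y-\frac{\epsilon-1/3}{y}+O(y^{-2}),\qquad Y\equiv-\cot\psi=y-\frac\epsilon y+O(y^{-2}). \tag{13}$$

We use the following case of the Herglotz representation [19]. Suppose a holomorphic self-map of $\mathbb H$ is real for large real $y$ and has the Laurent expansion $y-a/y+\dots$ at infinity. Then $a\ge0$, and the map equals $y-a\langle(y-t)^{-1}\rangle$. The brackets denote an average over a compactly supported probability measure on the real line.

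(i) If $F$ has no zeros, $\psi$ continues to a self-map of $\mathbb H$, because $\operatorname{Im}\psi=-\frac12\ln|F|$. So does $-1/\psi$, and (13) gives $\epsilon\ge1/3$, that is, $\Sigma\ge0$. Conversely, if $\Sigma\ge0$, define $\psi$ by $-1/\psi=y-(\epsilon-1/3)/y$. Then $e^{2i\psi}$ is admissible, has no zeros, and has the prescribed derivatives.

(ii) The function $Y=i(F(0)+F)/(F(0)-F)$ is a self-map of $\mathbb H$. Hence $\epsilon\ge0$ and $Y=y-\epsilon\langle(y-t)^{-1}\rangle$. Every such measure gives an admissible function with the prescribed derivatives. The zeros of $F$ solve $Y=i$, or

$$y=T(y)\equiv i+\epsilon\left\langle\frac1{y-t}\right\rangle. \tag{14}$$

Since $v_++v_-=1$ and $v_+v_-=\epsilon$, the map $T$ sends the half plane $\operatorname{Im}y\ge v_+$ into itself. There $|T'|\le\epsilon/v_+^2=v_-/v_+<1$, so it has exactly one fixed point. At that point $2|dF/dy|=|1-T'|$, which gives the second inequality in (12).

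Now let $y=u+iv\in\mathbb H$ be any solution of (14). Its imaginary part gives $1-v=\epsilon v\langle|y-t|^{-2}\rangle\ge0$. By Cauchy–Schwarz, $|y-i|^2\le\epsilon(1-v)/v$, which is

$$u^2\le\frac{(1-v)(v-v_+)(v-v_-)}{v}.$$

If $v>v_-$, this forces $v\ge v_+$ and $u^2\le(1-v)(v-v_+)$. The last inequality is the disc in (12).

For sharpness, take a point mass at $t$. For $t=0$ the zeros are $iv_\pm$, and as $t\to\infty$ one zero tends to $i$. Both ends of a diameter of the disc are thus reached or approached. For $\epsilon\ge1/4$, the choice $t=0$ gives the zeros $i/2\pm\sqrt{\epsilon-1/4}$. They contribute equally to the slope, so no single zero is singled out. ∎

Part (i) applies the classical positivity of the Schwarzian of a Herglotz function [19] to $\ln F$. Part (ii) is an analogue for resonances of the Temple–Kato inclusion of eigenvalues [20].

### 3.3 Inelastic resonances

Above an inelastic threshold, the poles on the contiguous sheet are no longer zeros of the $K\pi\to K\pi$ element. Let $J=(x_-,x_+)$ be a bounded interval between thresholds, with finitely many two-body channels open.

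We assume that their $S$-matrix, divided by a scalar factor as in Sec. 2, gives a matrix $\mathbf F$ holomorphic in $\mathbb H$ with $\|\mathbf F\|\le1$, continuous and unitary on $J$. Only $F_{11}$ is taken to be measured. The one further input is a number $N$ such that $\arg\det\mathbf F$ increases by at most $2\pi N$ along $J$. By (4), each resonance contributes less than one unit to $N$.

The continuation through $J$ is $\mathbf F(\bar x)=[\mathbf F(x)^\dagger]^{-1}$. The poles of $F_{11}$ on the contiguous sheet are therefore the mirror images of the poles in $\mathbb H$ of

$$f(x)=\overline{F_{11}(\bar x)}=(\mathbf F^{-1})_{11}(x).$$

Take any rational fit to $f$ with a pole at $z\in\mathbb H$. Write it as $h/p$, with $p$ and $h$ rational and bounded in $\mathbb H$, $p(z)=0$ and $h(z)=1$. With $d\omega_z=\operatorname{Im}z\,dx/(\pi|x-z|^2)$, define

$$\ln E=\int_J\ln\left|p\,\overline{F_{11}}-h\right|d\omega_z+\int_{\mathbb R\setminus J}\ln\left(|p|+|h|\right)d\omega_z. \tag{15}$$

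An upper bound on $E$ needs only the fit and the error band on $J$.

Let $b(x)=(x-z)/(x-\bar z)$, and let $\pi\omega(x)$ be the angle that $J$ subtends at $x$. For $0<\rho<1$, denote by $\omega_\rho$ the minimum of $\omega$ on the disc $|b|\le\rho$. Since $\omega=1-\arg X/\pi$ in the variable (5), it is given by

$$\tan\frac{\pi\omega_\rho}2=\frac{1-\rho}{1+\rho}\tan\frac{\pi\omega(z)}2.$$

**Theorem 3.** *If $E<\rho^{N/\omega_\rho}$, then $F_{11}$ has a pole on the contiguous sheet in the mirror image of the disc $|b|<\rho$.*

*Proof.* By Cramer's rule $f=C/D$, with $D=\det\mathbf F$ and $C$ a minor. Both are bounded by one. Divide both by the Blaschke product of their common zeros. The bounds persist, $D$ remains admissible, and by (4) its phase increase does not grow. Every zero of $D$ is now a pole of $f$.

The bounded function $pC-hD$ equals $-D(z)$ at $z$. Its modulus is $|pf-h|$ on $J$ and at most $|p|+|h|$ on the rest of the real line. Its log-modulus is bounded by the Poisson integral of its boundary values, so

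$$|D(z)|\le E. \tag{16}$$

Suppose that $D$ has no zero in $|b|<\rho$, and put $A=\omega_\rho^{-1}\ln(1/\rho)$. Outside this disc, $-\ln|b|-A\omega$ is bounded and harmonic. It is nonpositive on the circle and on the real axis, apart from the points $x_\pm$. By the maximum principle,

$$-\ln|b(x)|\le A\,\omega(x)\qquad\text{for }|b(x)|\ge\rho. \tag{17}$$

Let $x$ approach a real $t\notin\bar J$ vertically, or let $x\to i\infty$. The leading terms of (17) give

$$\frac{\operatorname{Im}z}{|t-z|^2}\le\frac{A}{2\pi}\,\frac{|J|}{(t-x_-)(t-x_+)},\qquad \operatorname{Im}z\le\frac{A|J|}{2\pi}. \tag{18}$$

On the other hand, integrating (4) for $D$ over $J$ gives

$$\sum_j\omega(z_j)+\frac{|J|}{2\pi}\left[\mu_\infty+\int\frac{d\mu(t)}{(t-x_-)(t-x_+)}\right]\le N. \tag{19}$$

In particular, $\mu$ has no mass at $x_\pm$. Inserting (17) and (18) in (3) and using (19), we find $-\ln|D(z)|\le AN$. Thus $|D(z)|\ge\rho^{N/\omega_\rho}>E$, which contradicts (16). ∎

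**Theorem 4.** *Let $F^{BW}=1-\beta+\beta b$ be a Breit–Wigner form with branching ratio $0<\beta\le1$. For every integer $N\ge1$ and $0<\rho<1$ there is a symmetric three-channel matrix $\mathbf F$, holomorphic and contractive in $\mathbb H$ and unitary on $\mathbb R$, with the following properties:*

- *$\arg\det\mathbf F$ increases by $2\pi N$ along $\mathbb R$;*
- *all poles of $f$ lie on $|b|=\rho$;*
- *$|F_{11}-F^{BW}|\le2\beta\rho^N/(1+\rho^N)$ on all of $\mathbb R$.*

*For this amplitude and the Breit–Wigner fit, $E\to\rho^N$ and $\omega_\rho\to1$ as $J\to\mathbb R$.*

*Proof.* With $r=\rho^N$, define

$$U=\frac1{1-rb^N}\begin{pmatrix}(1-r)b&\sqrt r\,(1-b^N)\\ \sqrt r\,(1-b^N)&(1-r)b^{N-1}\end{pmatrix},\qquad \det U=\frac{b^N-r}{1-rb^N}.$$

For $|b|=1$ we have

$$(1-r)^2+r|1-b^N|^2=|1-rb^N|^2,\qquad b(1-b^{-N})+(1-b^N)b^{1-N}=0.$$

Hence $U$ is unitary on $\mathbb R$, and contractive in $\mathbb H$ by the maximum principle. Its determinant is a Blaschke product of degree $N$.

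Let $\mathbf F=O(1\oplus U)O^T$, where $O$ is real orthogonal with first row $(\sqrt{1-\beta},\sqrt\beta,0)$. Then

$$f=1-\beta+\frac{\beta(1-r)b^{N-1}}{b^N-r},\qquad F_{11}-F^{BW}=-\beta r\,b\,\frac{1-b^N}{1-rb^N}.$$

The first formula locates the poles. On $\mathbb R$, the modulus of the second is largest at $b^N=-1$, which gives the stated bound.

The Breit–Wigner fit has $p=b/\beta$ and $h=1+(1-\beta)b/\beta$. On $\mathbb R$ this gives $|pf-h|=r|1-b^N|/|1-rb^N|$, whose geometric mean over $|b|=1$ is $r$. ∎

So the radius in Theorem 3 is attained in the limit of a long interval. Letting $N\to\infty$ at fixed $\rho$ shows that the bound on $N$ cannot simply be dropped. An arbitrarily accurate Breit–Wigner shape in one channel is compatible with unitarity, analyticity and the absence of any nearby pole. Resonant shapes without poles were discussed in [21]. Theorems 3 and 4 say how far the poles can be moved.

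## 4 Results

All numbers below follow by elementary arithmetic from the stated inputs.

### 4.1 Scalar resonances

The $\kappa$ pole of [1], $(670-295i)$ MeV, has $\operatorname{Re}s_p=0.362$ GeV$^2$. This lies below the $K\pi$ threshold at $0.404$ GeV$^2$. Every disc centered in the physical region that contains this pole therefore also contains the threshold branch point. The de Montessus theorem requires a disc of meromorphy, so it does not justify a Padé sequence with any fixed number of poles in this case.

Theorem 1 does apply, since $|s_p|>\Delta$. Take $J$ between the $K\pi$ and $K\eta$ thresholds, treated as elastic, and $\lambda=1$. The phase of [3] rises by $0.91$ there and $\theta$ rises by $1.75$, so $\phi$ increases by less than $\pi$.

At the Roy–Steiner position $(648-280i)$ MeV [6], the conjugate zero has $\arg X_p\simeq131^\circ$. Data taken near $X=|X_p|$ then reduce $B_n$ by a factor

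$$\tan\left(\tfrac14\arg X_p\right)\simeq0.64$$

per datum. This rate refers to exact data. We do not claim that the present error bars isolate the $\kappa$ without crossed-channel input.

For the $K_0^*(1430)$, Theorems 1 and 2 apply to the second-sheet pole once $\eta$ is factored out. Theorem 3 applies to the pole on the contiguous sheet.

### 4.2 Vector resonances

We illustrate Theorem 2 with the $K^*(892)$, treated as elastic. To generate three derivatives we use

$$\cot\delta=\frac{m^2-s}{m\Gamma_0}\,\frac{\sqrt s}{m}\,\frac{q_m^3}{q^3}\,\frac{1+R^2q^2}{1+R^2q_m^2},$$

where $q_m=q(m^2)$. We take the LASS values for the neutral state [22]: $m=895.9$ MeV, $\Gamma_0=50.8$ MeV and $R=3.4$ GeV$^{-1}$. With $\theta_0=\theta(m^2)$ and $\tau=\theta-\theta_0$,

$$-\cot\delta=17.787\,\tau\,(1-0.8146\,\tau+1.563\,\tau^2+\dots).$$

The derivatives with respect to $\theta$ are then

$$\delta'=17.787,\qquad\delta''=-28.98,\qquad\delta'''=-11088. \tag{20}$$

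From here on, only these three numbers are used. In the variable $x=\tanh\tau$ we have $\phi'=\delta'+\lambda$, $\phi''=\delta''$ and $\phi'''=\delta'''+2\phi'$, while

$$\sqrt s=(895.9+451.8\,x+300.9\,x^2+267\,x^3+\dots)\ \text{MeV}.$$

Table 1 lists the discs given by (12).

**Table 1.** Discs containing the $K^*(892)$ pole of every amplitude with the derivatives (20) and $|S|\le K$. The last column is rounded up.

| $\lambda$ | $K$ | $\epsilon$ | Center in $x$ | Radius in $x$ | $\sqrt{s_p}$ center (MeV) | Radius (MeV) |
|---|---|---|---|---|---|---|
| 1 | 23 | 0.0539 | $-0.00231+0.05474i$ | 0.00161 | $894.0-24.6i$ | 0.8 |
| 2 | 535 | 0.0943 | $-0.00209+0.05343i$ | 0.00297 | $894.1-24.0i$ | 1.4 |
| 4 | $2.8\times10^5$ | 0.1544 | $-0.00173+0.05125i$ | 0.00541 | $894.3-23.1i$ | 2.6 |

As a check, the pole of the generating formula, $(893.8-25.3i)$ MeV, lies in all three discs. At $\lambda=10$ one still has $\epsilon=0.247$, so the pole exists and is isolated for any $K$ up to $4\times10^{13}$.

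For the coupling, (1), (2) and (11) give

$$|Z|=\frac{\phi'\,|x|^2\,|ds/dx|\;e^{-2\lambda\operatorname{Im}\theta}}{2|\sigma|\,|dF/dy|}.$$

Together with (12), this yields $4.9<|g|<5.8$ for $\lambda=1$.

The determination in [1] uses five derivatives and compares a few functions. Table 1 uses three and covers every function satisfying the bound. It controls the continuation error only. The uncertainty of the input (20), including its dependence on the fit, must still be propagated through (11) and (12).

The $K^*(1410)$ is strongly inelastic and is treated below with the tensors.

### 4.3 Tensor resonances

Suppose that $F_{11}$ lies within $d$ of a Breit–Wigner form on $J$. For the $p$ and $h$ used in Theorem 4, $|p|+|h|\le2/\beta$ on the real line. Hence

$$E\le\frac2\beta\left(\frac d2\right)^{\omega(z)}.$$

As a conditional example, take the $K_2^*(1430)$ branching ratio $\beta=0.5$, with $d=0.02$ and $N=1$. Let $\omega(z)=0.8$, which corresponds to about three half-widths on each side in $x$. Then $E<0.101$, while $\rho=0.2$ gives $\omega_\rho=0.711$ and $\rho^{N/\omega_\rho}=0.104$. A pole is therefore guaranteed in a disc of radius $2\rho/(1-\rho^2)=0.42$ half-widths.

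Theorem 4 shows that large radii are unavoidable. Neglect thresholds and take $x$ linear in $\sqrt s$. For $N=2$, the single pole is replaced by two, with half-widths multiplied by $(1\pm\rho)/(1\mp\rho)$. The Argand amplitude $(F_{11}-1)/2i$ changes by at most $\beta\rho^2/(1+\rho^2)$. Table 2 gives three cases.

**Table 2.** Unitary two-pole amplitudes whose Argand amplitude stays within 0.005 of a Breit–Wigner form at all real energies.

| Resonance | $\beta$ | $\Gamma/2$ in [1] (MeV) | $\rho$ | Half-widths of the two poles (MeV) |
|---|---|---|---|---|
| $K^*(1410)$ | 0.07 | $106^{+48}_{-59}$ | 0.25 | 64 and 177 |
| $K_2^*(1430)$ | 0.5 | $66\pm2$ | 0.10 | 54 and 81 |
| $K_3^*(1780)$ | 0.2 | $119\pm14$ | 0.15 | 88 and 161 |

We do not suggest that these states are doublets. The examples show that the small errors quoted for the tensor poles depend on the assumption of a single pole, which a $K\pi$ line shape of this accuracy does not establish.

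## 5 Summary

Unitarity and a first-sheet bound turn the extraction of strange resonance poles into a problem with provable errors. For second-sheet poles, Theorem 1 gives the smallest region compatible with that information, counts the poles in it, and converges geometrically. This includes the $\kappa$, for which the convergence theorem behind the Padé method does not apply. Theorem 2 gives sharp existence and isolation criteria from three derivatives. For the $K^*(892)$ it bounds the continuation error by 0.8 MeV when $|S|\le23$.

For inelastic resonances, Theorem 3 gives a test that certifies the pole of a rational fit once the increase of the sum of eigenphases is bounded. Theorem 4 shows that some such information is necessary and that the radius is asymptotically optimal.

The constants $K$ and $N$ are hypotheses that we have not derived from QCD, and the inelastic result assumes two-body channels. Evaluating the regions on the full error bands of a dispersive fit remains to be done.
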